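\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremm}{Theorem}[subsection]
\newtheorem{lemmma}[theoremm]{Lemma}
\newtheorem{deffinition}[theoremm]{Definition}
\newtheorem{nottation}[theoremm]{Notation}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

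\begin{document}

\title{Fibers of coset word maps and the optimal bound on composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a nontrivial word of length $l$ in $d$ variables, and let $G$ be a finite group on which the word map of $w$ has a fiber of size at least $\rho|G|^d$. We show that the product of the orders of the sufficiently large nonabelian composition factors of $G$, counted with multiplicity, is at most $\rho^{-(3/2+\eps)l}$. The constant $3/2$ is best possible. It comes from the groups $\mathrm{PSL}_2(q)$, and we determine the corresponding constant for every root system. For alternating groups and classical groups of large rank it is $1$, which gives the exponent asked for in a problem of Liebeck and Shalev.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main result}

A word $w$ in the free group on $X_1,\ldots,X_d$ induces a word map $G^d\to G$ on every group $G$. For finite $G$, let $\pi_w(G)$ be the size of its largest fiber divided by $|G|^d$. Larsen and Shalev \cite[Theorem 1.1]{LS12} proved that if $w\neq1$, then $\pi_w(S)\leq|S|^{-\eta(w)}$ for some $\eta(w)>0$ and all large nonabelian finite simple groups $S$.

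Bors \cite[Theorem 1.1.2]{Bor17} studied what the assumption $\pi_w(G)\geq\rho$ says about the composition factors of an arbitrary finite group $G$. For $w$ of length $l$, he showed that a large alternating composition factor has order at most $\rho^{-16M'}$, where $M'>(2l^2)^{2l+2}$, and he bounded the ranks of the composition factors of Lie type. Larsen and Shalev \cite[Theorem 1.8]{LS18} then treated the groups of bounded rank. They obtained $|S|^N\leq\rho^{-1/\eta(w)}$ for every chief factor $S^N$ with $S$ large, with an unspecified $\eta(w)>0$.

The best exponents known to us are due to Liebeck and Shalev and concern the fiber of the identity. For classical groups $S$ of large dimension, this fiber has proportion at most $|S|^{-1/((2+\eps)l)}$ \cite[Theorem 4]{LiS19}. For positive words there is a similar bound in symmetric groups \cite[Proposition 5]{LiS19}. They pose the problem of replacing $2+\eps$ by $1+\eps$ for the classical groups.

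In this paper, we find the optimal exponent for all finite groups and all fibers. It involves the following constant.

\begin{nottation}
If $S$ is a finite simple group of Lie type whose ambient algebraic group has root system $\Phi$, put
\[
\theta(S):=\frac{|\Phi|}{|\Phi|+\rk\Phi}=\frac{h}{h+1},
\]
where $h$ is the Coxeter number of $\Phi$. For the other nonabelian finite simple groups, put $\theta(S):=1$.
\end{nottation}

Thus $\theta(S)\geq2/3$, with equality for $\mathrm{PSL}_2(q)$, and $\theta(S)\to1$ as the rank grows. The finitely many groups for which the definition is ambiguous play no role.

\begin{theoremm}\label{mainTheo}
For all $l\geq1$ and $\eps>0$ there is $N_0=N_0(l,\eps)$ with the following property. Let $w$ be a nontrivial word of length at most $l$, and let $G$ be a finite group with $\pi_w(G)\geq\rho$. Let $S_1,\ldots,S_r$ be the nonabelian composition factors of $G$ of order at least $N_0$, listed with multiplicity. Then
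\[
\prod_{i=1}^r|S_i|^{\theta(S_i)}\leq\rho^{-(1+\eps)l},\qquad\text{and hence}\qquad\prod_{i=1}^r|S_i|\leq\rho^{-\frac32(1+\eps)l}.
\]
\end{theoremm}

Power words show that neither the constants $\theta$ nor the constant $3/2$ can be improved; see Proposition \ref{sharpProp}. A threshold $N_0$ is needed because $w$ may be a law in a small simple group. Taking $G=S$ gives $\pi_w(S)\leq|S|^{-1/((1+\eps)l)}$ for alternating and classical groups whose degree or dimension is large in terms of $l$ and $\eps$. In that range, this solves the problem of Liebeck and Shalev.

\subsection{Main ideas and overview of the paper}

As in \cite{Bor17} and \cite{LS18}, one has to let the variables range over cosets. We identify a centerless group with its group of inner automorphisms.

\begin{deffinition}
Let $T$ be a direct power of a nonabelian finite simple group. A \emph{coset word map} is the restriction of the word map of $w$ on $\Aut(T)$ to a product of cosets $T\gamma_1\times\cdots\times T\gamma_d$. We write $\pi^*_w(T)$ for the largest size of a fiber of such a map, divided by $|T|^d$.
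\end{deffinition}

\begin{theoremm}\label{cosetTheo}
For all $l\geq1$ and $\eps>0$ there is $N_0$ such that
\[
\pi_w^*(S^N)\leq|S^N|^{-\theta(S)/l+\eps}
\]
for all cyclically reduced words $w$ of length $l$, all nonabelian finite simple groups $S$ with $|S|\geq N_0$, and all $N\geq1$.
\end{theoremm}

The groups of Lie type require two different arguments.

Over large fields, we bound the codimension of a fiber by moving a solution to the boundary of the wonderful compactification of De Concini and Procesi \cite{DP83}. For power words in characteristic zero, the bound corresponds to an inequality of Reeder \cite{Ree21}: an automorphism of order $l$ of a simple complex Lie algebra has a fixed space of dimension at least $|\Phi|/l$. We handle field automorphisms by simultaneous Diophantine approximation. This refines the use of gaps between Frobenius powers in \cite{LS18}.

Over small fields, we reveal random matrices along trajectories of vectors. This is the method of \cite{LS12}, which is also used in \cite{Bor17} and, following Eberhard \cite{Ebe17}, in \cite{LiS19}. It can lose a factor of $2$ when the revealed subspaces pair degenerately under the invariant form. We show that such degeneracy forces a second, shorter relation, and that the improbability of this relation makes up for the loss.

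The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec2} passes from a finite group to its chief factors, and from these to coordinate equations.
\item Section \ref{sec3} contains the estimates for the three kinds of simple groups.
\item Section \ref{sec4} deduces the two theorems and proves their sharpness.
\item Section \ref{sec5} records an application and some remaining questions.
\end{enumerate}

\subsection{Notation}

We write $\Sym_n$ and $\Alt_n$ for the symmetric and alternating groups, and $\IP$ and $\IE$ for probability and expectation. Maps are composed from right to left, so we write a cyclically reduced word of length $l$ as
\[
w=X_{\iota(l)}^{e_l}\cdots X_{\iota(1)}^{e_1},\qquad e_i=\pm1.
\]
We discard variables that do not occur, so that $d\leq l$. The number of occurrences of $X_j^{\pm1}$ is denoted by $m_j$, and $J_r:=\{j\mid m_j\geq r\}$ for $1\leq r\leq l$. Projection to the coordinates in $J$ is denoted by $\pr_J$.

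A simple group of Lie type arises from a simple algebraic group and a Steinberg endomorphism $\sigma$. Its \emph{field parameter} is the number $q>1$ such that some power $\sigma^m$ is the standard Frobenius map for $q^m$. The letter $C$ denotes positive constants that may change from one occurrence to the next.

\section{Basic results on coset word maps}\label{sec2}

The following is the coset version of \cite[Lemma 2.1]{Bor17}.

\begin{lemma}\label{chiefLem}
Let $w'$ be a cyclically reduced conjugate of a nontrivial word $w$, and let $G$ be a finite group. Then $\pi_w(G)\leq\prod_T\pi_{w'}^*(T)$, where $T$ runs through the nonabelian factors of a chief series of $G$.
\end{lemma}

\begin{proof}
For uniformly random $x\in G^d$, the elements $w(x)$ and $w'(x)$ are conjugate, and both have conjugation-invariant distributions. So their distributions agree.

Let $G=G_0>G_1>\cdots$ be the chief series, let $g\in G$, and suppose that $T=G_{i-1}/G_i$ is nonabelian. Given $x$ modulo $G_{i-1}$, the images of its entries in $\Aut(T)$ are independent and uniform on cosets of $T$. The conditional probability that $w'(x)\equiv g$ modulo $G_i$ is therefore at most $\pi^*_{w'}(T)$. Now multiply over $i$.
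\end{proof}

From now on, $w$ is cyclically reduced of length $l$. Recall that $\Aut(S^N)=\Aut(S)\wr\Sym_N$. As in \cite[Section 4]{Bor17}, we split an equation in a wreath product into coordinates.

Let $I$ be a normal subgroup of a finite group $\Gamma$. View an element of $\Gamma\wr\Sym_N$ as a permutation of the \emph{vertices} $1,\ldots,N$, each of whose $N$ \emph{arrows} carries a \emph{label} in $\Gamma$. If $x_1,\ldots,x_d$ are independent and uniform on cosets of $I^N$, we obtain a fixed directed graph with $dN$ arrows. The labels are independent and uniform on cosets of $I$. Every arrow, even a loop, has two distinct \emph{ends}, its tail and its head.

Reading $w$ from a vertex $v$ gives a walk of $l$ steps. Step $i$ passes along an arrow from an end $h_i^-$ to an end $h_i^+$, and applies the label or its inverse, which we call $y_i$. If the equation $w(x)=g$ has a solution, then it is equivalent to the $N$ \emph{coordinate equations} $y_l\cdots y_1=g_v$, one for each starting vertex $v$.

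\begin{lemma}\label{walkLem}
The walks have the following properties.
\begin{enumerate}
\item We have $h_i^+\neq h_{i+1}^-$ for all $i\in\IZ/l$. Thus $y_l\cdots y_1$ is a cyclically reduced word in the labels.
\item For each $i$, every vertex is reached after $i$ steps by exactly one walk. In particular, every arrow is traversed at most $l$ times in total.
\end{enumerate}
\end{lemma}

\begin{proof}
An equality in (1) would make two cyclically consecutive letters of $w$ mutually inverse. Part (2) holds because each letter permutes the vertices.
\end{proof}

We also use Finner's inequality \cite{Fin92}. Suppose that events $Z_i$ in a product probability space are determined by sets of coordinates, and that each coordinate lies in at most $l$ of these sets. Then
\begin{equation}\label{finnerEq}
\IP\Big(\bigcap_iZ_i\Big)\leq\prod_i\IP(Z_i)^{1/l}.
\end{equation}

\section{On fibers of coset word maps on powers of simple groups}\label{sec3}

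\subsection{The main result of this section}

\begin{theoremm}\label{casesTheo}
Let $w$ be cyclically reduced of length $l\geq2$, and let $\eps>0$. The following hold for all $N\geq1$.
\begin{enumerate}
\item For $n\geq7$, we have $\pi_w^*(\Alt_n^N)\leq C^{nN}n^{-nN/l}$, where $C=C(l)$.
\item If $S$ is of Lie type, of any rank, with field parameter $q\geq q_0(l,\eps)$, then $\pi_w^*(S^N)\leq|S^N|^{-\theta(S)/l+\eps}$.
\item If $S$ is classical, with field parameter $q$ and rank at least $r_0(l,q,\eps)$, then $\pi_w^*(S^N)\leq|S^N|^{-1/l+\eps}$.
\end{enumerate}
\end{theoremm}

\subsection{First part of the proof: Alternating groups}

\begin{proof}[Proof of Theorem \ref{casesTheo}(1)]
The group $\Sym_n\wr\Sym_N$ acts on $nN$ points. A tuple $x$ defines a graph on these points, with an edge $(j,z)$ from $z$ to $x_jz$ for every $j$ and $z$. Fix a total order on the $dnN$ pairs $(j,z)$. Since the cosets are fixed, each edge has $n$ possible heads.

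Suppose that $w(x)=g$. From each point $z$, the word traces a non-backtracking walk to $gz$. If this walk repeats a point, select a shortest closed subwalk. Otherwise, select the whole walk. In both cases the selected edges are distinct. Let $e(z)$ be the last of them in our order.

The head of $e(z)$ is determined by its tail, the earlier edges, the places of the subwalk and of $e(z)$ in the word, and which of the two cases occurs. Indeed, follow the subwalk from the tail, away from $e(z)$, to one of its endpoints. The other endpoint is the same point or its image under $g^{\pm1}$. From there, earlier edges lead to the head.

Each edge lies on at most $l$ of the $nN$ walks, so at least $nN/l$ edges have the form $e(z)$. We can thus encode a solution by listing, for each edge in order, either its head or one of at most $2l^3$ rules for finding it, with at least $nN/l$ rules being used. There are at most $(2l^3+1)^{dnN}n^{dnN-nN/l}$ such lists. Divide by $(n!/2)^{dN}$ and use $n!\geq(n/\mathrm{e})^n$.
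\end{proof}

\subsection{A codimension bound in algebraic groups}

Let $\bH$ be a semisimple adjoint group over $\IK=\overline{\IF}_p$, with root system $\Psi$ and Lie algebra $\mathfrak h$. A cocharacter $\lambda$ defines a parabolic subgroup $P(\lambda)$, whose Lie algebra is the sum of the nonnegative weight spaces, and a Levi subgroup $L=P(\lambda)\cap P(-\lambda)$, with root system $\Psi(L)$.

We need the following facts about the wonderful compactification $\overline{\bH}$; see \cite[Section 6.1]{BK05}. It is a smooth projective $\bH\times\bH$-variety with finitely many orbits, whose closures are smooth. Every orbit $O$ contains $\lim_{t\to0}\lambda(t)$ for some $\lambda$. There is an equivariant fibration
\[
\varpi\colon O\to\bH/P(-\lambda)\times\bH/P(\lambda)
\]
that sends this limit to the base point. Its fibers are isomorphic to the affine variety $L/Z(L)$. We regard points of flag varieties as parabolic subgroups.

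\begin{lemmma}\label{codimLem}
Let $\alpha_1,\ldots,\alpha_l$ be bijective endomorphisms of $\bH$, and let $g\in\bH$. Let $X\subseteq\bH^d$ be an irreducible closed subvariety on which
\[
\alpha_l(x_{\iota(l)})^{e_l}\cdots\alpha_1(x_{\iota(1)})^{e_1}=g.
\]
Then $\sum_{r=1}^l\codim\pr_{J_r}(X)\geq|\Psi|$, where the codimensions are taken in $\bH^{J_r}$. In particular, $\codim X\geq|\Psi|/l$.
\end{lemmma}

\begin{proof}
Order the variables so that $m_1\geq\cdots\geq m_d$. Let $\overline X_j\subseteq\overline{\bH}{}^j$ be the closure of the projection of $X$ to the first $j$ coordinates, and put $a_j:=\codim\overline X_j-\codim\overline X_{j-1}$. The sum in the lemma equals $\sum_jm_ja_j$.

\emph{Choice of a boundary point.} Let $\Omega\supseteq\IK$ be algebraically closed of infinite transcendence degree. We choose $\xi=(\xi_1,\ldots,\xi_d)\in\overline X_d(\Omega)$ one coordinate at a time. Let $\IK_{j-1}$ be the algebraic closure of the field generated over $\IK$ by $\xi_1,\ldots,\xi_{j-1}$.

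The fiber of $\overline X_j$ over $(\xi_1,\ldots,\xi_{j-1})$ has a component $V$ of codimension at most $a_j$ in $\overline{\bH}$. Take an orbit $O$ of least dimension that meets $V$, with Levi subgroup $L_j$, and take a component $Y$ of $V\cap O=V\cap\overline O$. Then $Y$ is projective and has codimension at most $a_j$ in $O$. The fibers of $\varpi$ are affine, so $\varpi$ is finite on $Y$. Hence
\begin{equation}\label{flagEq}
\codim\varpi(Y)\leq a_j-\dim L_j/Z(L_j)\leq a_j-|\Psi(L_j)|.
\end{equation}
Let $\xi_j$ be a generic point of $Y$ over $\IK_{j-1}$, and write $\varpi(\xi_j)=(P_j,P_j')$.

There is a point $x\in X(\Omega((t)))$ with limit $\xi$. By the Cartan decomposition, $x_j=u_j\lambda_j(t)u_j'$ with $u_j,u_j'\in\bH(\Omega[[t]])$. Writing a bar for reduction modulo $t$, we have
\[
P_j=\bar u_jP(-\lambda_j)\bar u_j^{-1},\qquad P_j'=\bar u_j'^{-1}P(\lambda_j)\bar u_j'.
\]
Therefore $y_i:=\alpha_i(x_{\iota(i)})^{e_i}$ has a decomposition of the same form. Call its two parabolic subgroups $P_i^{\rm out}$ and $P_i^{\rm in}$, in the same order. They are $\alpha_i(P_{\iota(i)})$ and $\alpha_i(P'_{\iota(i)})$, interchanged if $e_i=-1$. Put $P^{\rm in}_{l+1}:=gP_1^{\rm in}g^{-1}$.

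For $1\leq i\leq l$, let $\delta_i$ be the codimension of the $\bH$-orbit of $(P_i^{\rm out},P_{i+1}^{\rm in})$ in the product of the two flag varieties. Let $\mathfrak q_i$ be the intersection of their Lie algebras. The two subgroups share a maximal torus, so $\dim\mathfrak q_i$ is the dimension of their intersection. A parabolic subgroup with Levi subgroup $L$ has dimension $(\dim\bH+\dim L)/2$. The orbit-stabilizer formula therefore gives
\begin{equation}\label{qEq}
\sum_{i=1}^l\dim\mathfrak q_i=\sum_{i=1}^l\delta_i+\sum_{j=1}^dm_j|\Psi(L_j)|+l\rk\Psi.
\end{equation}

\emph{An upper bound.} Since $w$ is cyclically reduced, $\delta_i$ compares the images of two different members of the list $P_1,P_1',\ldots,P_d,P_d'$. Assign $i$ to the later one. Each of $P_j$ and $P_j'$ receives at most $m_j$ indices. So the indices they receive can be split into $m_j$ groups, possibly empty, each containing at most one index for $P_j$ and at most one for $P_j'$.

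For one such group, impose the corresponding relative positions, first on $P_j$ and then on $P_j'$. The $\alpha_i$ induce bijective morphisms of flag varieties. These conditions therefore define a subvariety over $\IK_{j-1}$ whose codimension is the sum of the $\delta_i$ in the group. It contains the generic point of $\varpi(Y)$, so this sum is at most $a_j-|\Psi(L_j)|$ by (\ref{flagEq}). Thus (\ref{qEq}) yields
\begin{equation}\label{upperEq}
\sum_i\dim\mathfrak q_i\leq\sum_jm_ja_j+l\rk\Psi.
\end{equation}

\emph{A lower bound.} For $v\in\mathfrak h\otimes\Omega((t))$, put $v_0:=v$ and $v_i:=\Ad(y_i)v_{i-1}$, so that $v_l=\Ad(g)v_0$. Let $\Lambda$ be the lattice of those $v$ for which all $v_i$ are integral. The map $v\mapsto(\bar v_1,\ldots,\bar v_l)$ is injective on $\Lambda/t\Lambda$, a space of dimension $\dim\bH$.

A cocharacter evaluated at $t$ multiplies its weight space of weight $m$ by $t^m$. Since both $v_{i-1}$ and $v_i$ are integral, it follows that $\bar v_{i-1}\in\operatorname{Lie}P_i^{\rm in}$ and $\bar v_i\in\operatorname{Lie}P_i^{\rm out}$. Moreover, if $\bar v_{i-1}=0$, then $\bar v_i$ lies in the Lie algebra $\mathfrak u_i$ of the unipotent radical of $P_i^{\rm out}$. In particular, $\bar v_i\in\mathfrak q_i$ for all $i$.

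The space $\mathfrak q_i$ contains the Lie algebra of a maximal torus, which meets $\mathfrak u_i$ trivially. Filtering by the first nonzero coordinate, we get
\[
\dim\bH\leq\dim\mathfrak q_1+\sum_{i=2}^l\dim(\mathfrak q_i\cap\mathfrak u_i)\leq\sum_i\dim\mathfrak q_i-(l-1)\rk\Psi.
\]
Together with (\ref{upperEq}), this gives $|\Psi|\leq\sum_jm_ja_j$.
\end{proof}

\subsection{Second part of the proof: Large fields}

The degree of an affine variety means the sum of the degrees of its irreducible components. We use two standard bounds \cite{Hei83,HS82}. The common zeros in $V$ of any family of polynomials of degree at most $\Delta\geq1$ form a variety of degree at most $\Delta^{\dim V}\deg V$. The closure of a coordinate projection of $V$ has degree at most $\deg V$.

\begin{lemmma}\label{coverLem}
Let $S$ be of Lie type, with field parameter $q\geq q_0(l,\eps)$. Let $\alpha_1,\ldots,\alpha_l\in\Aut(S)$ and $g\in S$. The solution set in $S^d$ of $\alpha_l(x_{\iota(l)})^{e_l}\cdots\alpha_1(x_{\iota(1)})^{e_1}=g$ is contained in a union of at most $|S|^\eps$ sets $Y\subseteq S^d$, each satisfying
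\[
\prod_{r=1}^l\frac{|\pr_{J_r}(Y)|}{|S|^{|J_r|}}\leq|S|^{-\theta(S)+\eps}.
\]
\end{lemmma}

\begin{proof}
Here $C$ depends only on $l$. If $S$ is classical of rank at least $5$, take its algebraic group $\bG$ to be $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$, treating type $B$ as type $C$ in characteristic $2$. For the finitely many other root systems, take $\bG$ simply connected, with a fixed faithful representation over $\IZ$. Put $D:=\dim\bG$, and use the entries of $x$ and $x^{-1}$ as coordinates on $\bG$.

Let $\phi$ be the $p$-Frobenius map, and let $p_0:=p$. For $B_2$ and $F_4$ with $p=2$, and for $G_2$ with $p=3$, let $\phi$ instead be the exceptional isogeny, and let $p_0:=\sqrt p$. Then $\sigma=\gamma_0\phi^f$ for an algebraic automorphism $\gamma_0$, and $q=p_0^f$. The group $S$ is the image modulo $Z(\bG)$ of the derived group of $\bG^\sigma$. Every automorphism of $S$ is induced by a map $\gamma\phi^a$, where $\gamma$ is an algebraic automorphism and $0\leq a<f$; see \cite[Section 2.5]{GLS98}.

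Maps of the form $\gamma\phi^m$ are closed under composition and are given by polynomials of degree at most $Cp_0^m$. Furthermore,
\[
\deg\bG\leq C^D,\qquad|Z(\bG)|\leq D,\qquad C^{-D}q^D\leq|S|\leq C^Dq^D.
\]
The degree bounds are uniform in the rank for the following reasons. Algebraic automorphisms of our classical groups are linear in the coordinates. These groups are components of varieties defined by $O(D)$ quadrics and at most one determinant.

Lift the equation to $\bG^\sigma$, with $\alpha_i=\gamma_i\phi^{a_i}$, and fix one of the at most $D$ lifts of $g$. Let $Q$ be a large integer. We choose integers $k$, $b_i$ and $E$ as follows.
\begin{itemize}
\item If $f\leq Q^{l+1}$, put $k:=f$, $b_i:=a_i$ and $E:=0$.
\item Otherwise, Dirichlet's theorem gives $1\leq k\leq Q^l$ and integers $b_i$ with $|ka_i/f-b_i|\leq1/Q$ for all $i$. Put $E:=\lfloor f/(kQ)\rfloor+1$.
\end{itemize}
Write $n_u:=\lfloor uf/k\rfloor$. In both cases,
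\[
k\leq Q^{l+1},\qquad p_0^{kE}\leq q^{2/Q},\qquad|n_u+a_i-n_{u+b_i}|\leq E,\qquad n_{u+1}-n_u\leq f/k+E.
\]

For $x\in\bG^\sigma$, put $x^{(u)}:=\phi^{n_u}(x)$. Note that $x^{(u+k)}$ is the image of $x^{(u)}$ under a fixed algebraic automorphism. Embed $\bG^\sigma$ in $\bG^k$ by $x\mapsto(x^{(0)},\ldots,x^{(k-1)})$.

Apply $\phi^{n_u+E}$ to the lifted equation, for $0\leq u<k$. Its $i$-th factor becomes $\gamma\phi^m(x_{\iota(i)}^{(u+b_i)})^{e_i}$ with $0\leq m\leq2E$, and we may reduce $u+b_i$ modulo $k$. The resulting $k$ equations form a single equation in $\bG^k$, in which the $i$-th factor is twisted by a bijective endomorphism of $\bG^k$. Its solution variety $Z\subseteq(\bG^k)^d$ is cut out by polynomials of degree at most $Cp_0^{2E}$. Therefore
\[
\deg Z\leq R:=C^{kD}q^{CD/Q}.
\]

Let $X$ be a component of $Z$, and let $c_r$ be the codimension of $\pr_{J_r}(X)$. The twisting endomorphisms descend to the adjoint group of $\bG^k$, and passing to that group does not change dimensions. So Lemma \ref{codimLem} gives $\sum_rc_r\geq k|\Phi|$.

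The image of $\bG^\sigma$ in $\bG^k$ is the finite set defined by
\[
x^{(u+1)}=\phi^{n_{u+1}-n_u}(x^{(u)})\quad(0\leq u<k-1),\qquad x^{(0)}=\gamma_0\phi^{f-n_{k-1}}(x^{(k-1)}).
\]
These equations have degree at most $Cp_0^{f/k+E}$. Hence the number of points of $(\bG^\sigma)^{J_r}$ that map into the closure of $\pr_{J_r}(X)$ is at most
\[
R\,\big(Cp_0^{f/k+E}\big)^{kD|J_r|-c_r}\leq R\,q^{D|J_r|-c_r/k},
\]
after increasing the constant in $R$.

Let $Y$ be the image in $S^d$ of the set of lifted solutions that map into $X$. There are at most $DR$ such sets. After another increase of the constant, the product in the lemma is at most $Rq^{-|\Phi|}$ for each of them. Choose $Q$ large and then $q_0$ large. Then $\log(DR)/\log|S|$ is as small as we wish, and $\log|S|/\log q^D$ is as close to $1$ as we wish, uniformly in the rank. Since $\theta(S)=|\Phi|/D$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{casesTheo}(2)]
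Write each label as an element of $S$ times a fixed automorphism, and move the fixed automorphisms to one side. By Lemma \ref{walkLem}(1), every coordinate equation then has the form treated in Lemma \ref{coverLem}, for a cyclically reduced word of length $l$ in the labels.

Choose one of the sets $Y$ for each coordinate equation. This can be done in at most $|S|^{\eps N}$ ways. For each equation and each $r$, consider the event that the labels indexed by its set $J_r$ lie in $\pr_{J_r}(Y)$. The number of these events that involve a given label equals the total number of traversals of its arrow, which is at most $l$. By (\ref{finnerEq}), all the events hold with probability at most $|S|^{(-\theta(S)+\eps)N/l}$. Sum over the choices and rescale $\eps$.
\end{proof}

\subsection{Third part of the proof: Classical groups over a fixed field}

Let $V=F^n$ be the natural module of $S$, with $n$ large. For the rest of this section, $q$ denotes $|F|$. We fix a multiple $k$ of $l!$. Constants $C$ may depend on $l$, $q$ and $k$, and ``bounded'' has the same meaning. The constants $c_0$ and $c_1$ will depend only on $l$ and $q$.

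If $S$ is symplectic, unitary or orthogonal, put $\kappa:=1$ and $W=W_1:=V$, and let $I$ be the full isometry group. In the orthogonal case we may assume that $n$ is even if $q$ is even. If $S=\mathrm{PSL}_n(q)$, put $\kappa:=2$ and $W=W_1\oplus W_2:=V\oplus V^*$, with the symmetric form given by evaluation, and let $I:=\mathrm{GL}(V)$.

We call the $W_\eta$ \emph{components}, and write $W_{\eta^*}$ for the component dual to $W_\eta$. A subspace is \emph{graded} if it is the sum of its intersections with the components. Let $\Gamma$ be the group of semilinear similarities of $W$ that permute the components.

By \cite[Theorem 2.1.4]{KL90}, $\Gamma$ maps onto $\Aut(S)$ with bounded kernel, and a subgroup of bounded index in $I$ maps onto $S$. Also, both $|I|$ and $|S|$ are $q^{\kappa n^2/2+O(n)}$. At the price of a factor $C^N$, we may therefore let the $x_j$ be uniform on cosets of $I^N$ in $\Gamma\wr\Sym_N$, and take $g$ in that group.

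Call a vertex $v$, its walk and its equation \emph{plain} if $g$ fixes $v$ and $g_v$ preserves each component. Let $N_1$ be the number of plain vertices. Conjugate $g$ by the product of the copies of $I$ at the other vertices.
\begin{itemize}
\item A cycle of $g$ of length $m\geq2$ contributes a factor of at least $|I|^{m-1}\geq|I|^{m/2}$ to the orbit size.
\item A fixed vertex at which $g_v$ swaps the components contributes at least $|I|q^{-n(n+1)/2}$. Indeed, an element of $I$ commuting with $g_v$ preserves the nondegenerate sesquilinear form $(z,g_vz')$ on $V$. So the image of the $j$-th basis vector is subject to $j-1$ independent linear conditions.
\end{itemize}
All elements of the orbit are equally likely values of $w(x)$, and they give the same plain equations. Since $l\geq2$, it follows that
\begin{equation}\label{plainEq}
\IP(w(x)=g)\leq C^{nN}q^{-(N-N_1)\kappa n^2/(2l)}\,\IP(\text{all plain equations hold}).
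\end{equation}
We discard the other equations and all arrows not used by plain walks.

Let $\langle\cdot,\cdot\rangle$ be the trace of the form on $W$ to the prime field $\IF_p$. With respect to it, the adjoint of $\gamma\in\Gamma$ is a scalar multiple of $\gamma^{-1}$, and the scalar depends only on $I\gamma$. For a finite additive group $A$, put $\dim A:=\log_q|A|$. The rank of a biadditive form is the dimension of its left argument group modulo its left kernel. For subspaces $A\leq W_{\eta^*}$ and $A'\leq W_\eta$, put
\[
\mu(A,A'):=\dim A+\dim A'-\rk\langle A,A'\rangle=\dim A+\dim(A'\cap A^\perp).
\]
This is at least $\dim A$ and $\dim A'$. It grows by at most $1$ when a vector is adjoined to one of the two spaces.

\begin{lemmma}\label{wittLem}
Let $y$ be uniform among the elements of a coset of $I$ that have a prescribed restriction to a graded subspace $A$. Let $z\notin A$ lie in a component, with $yz\in W_\eta$. Then for every subspace $A'\leq W_\eta$ and every $u\in W$,
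\[
\IP(yz\in u+A')\leq q^{3-n+\mu(yA\cap W_{\eta^*},A')}.
\]
\end{lemmma}

\begin{proof}
Let $\mathcal O$ be the orbit of $z$ under the pointwise stabilizer of $A$ in $I$. Let $A^0$ be the intersection of $A^\perp$ with the component of $z$. Then $\mathcal O\subseteq z+A^0$.

If $\kappa=1$, Witt's lemma shows that $\mathcal O$ contains every $z'\in(z+A^0)\setminus A$ on which the quadratic or Hermitian form, if there is one, takes the same value as on $z$. If $\kappa=2$, then $\mathcal O$ contains every $z'\in(z+A^0)\setminus A$. This is because an isomorphism between subspaces of a component that is the identity modulo $A^0$ extends to an automorphism of that component with the same property.

We can ensure $z'\notin A$ by one $\IF_p$-linear equation that $z$ satisfies. Thus $\mathcal O$ contains the solutions in $z+A^0$ of a solvable system over $\IF_p$ whose degrees sum to at most $2[F:\IF_p]+1$. Warning's theorem \cite{War35} says that the solutions of a solvable system with degree sum $e$ have density at least $p^{-e}$. Hence $|\mathcal O|\geq q^{-3}|A^0|$.

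So $yz$ is uniform on a subset of density at least $q^{-3}$ in a coset of $(yA)^\perp\cap W_\eta$. The index of $A'\cap(yA)^\perp$ in this subspace is $q^{n-\mu(yA\cap W_{\eta^*},A')}$.
\end{proof}

We will reveal the labels gradually, using the following terminology.

\begin{deffinition}
\begin{enumerate}
\item A \emph{state} $K$ prescribes the restriction of each label to a graded subspace. It gives a subspace $K_h=\bigoplus_\eta K_h^\eta$ at every end $h$: the domain at a tail, and the image at a head. To \emph{perform} step $i$ on a vector $z$ in a component is to reveal $y_iz$ and enlarge the state accordingly. The step is \emph{fresh} if $z\notin K_{h_i^-}$ beforehand.
\item Extend the walk of a plain vertex $v$ periodically. Put $\tau_i:=g_v^{-1}$ if $l\mid i$, and $\tau_i:=1$ otherwise. The \emph{run} from a \emph{seed} $z$ at \emph{position} $i$ is given by $z_i:=z$ and $z_j:=\tau_jy_jz_{j-1}$ for $j>i$. Position $j$ is at the vertex reached by step $j$. It carries two vectors in the same component: the output $\tau_j^{-1}z_j$ of step $j$, at the end $h_j^+$, and the input $z_j$ of step $j+1$, at the different end $h_{j+1}^-$.
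\item A \emph{test} consists of a plain walk, a position $i\in\IZ/l$ and a component $\eta$. It belongs to the vertex at that position. Its \emph{value} is $\mu(\tau_iK^{\eta^*}_{h_i^+},K^\eta_{h_{i+1}^-})$.
\item A state has \emph{level $s$ and tolerance $B$} if all $K_h^\eta$ have dimension at least $s$ and all tests have value at most $s+B$. It is \emph{balanced of level $s$} if all these dimensions equal $s$ and the tolerance is $c_0:=l+6$.
\end{enumerate}
\end{deffinition}

If the equation holds, then its runs have period $l$. By Lemma \ref{walkLem}, a vertex has at most $2l$ tests. Every space $K_h^\eta$ occurs in some test.

Given everything revealed, the labels remain independent and uniform among the extensions of the state. In a state of level $s$ and bounded tolerance, Lemma \ref{wittLem} shows that a fresh step $j$ satisfies
\begin{equation}\label{closeEq}
\IP\big(z_j\in u+K_{h_{j+1}^-}\big)\leq Cq^{s-n}
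\end{equation}
for every previously known vector $u$. Here $K_{h_{j+1}^-}$ may be taken after the step has been performed, because $h_{j+1}^-\neq h_j^+$ ensures that it does not depend on the output.

\begin{lemmma}\label{repairLem}
Suppose that all tests have value at most $s'\leq n-c_0$, and that all $K_h^\eta$ have dimension at least $s'-C$. For each tail $h$ and each $\eta$, reveal the label on $s'-\dim K_h^\eta$ uniformly random vectors of $W_\eta$. For every fixed $x$ extending the state, the result is balanced of level $s'$ with probability at least $C^{-N}$.
\end{lemmma}

\begin{proof}
There are at most $CN$ vectors. It suffices to show that each of them, with probability at least $1/2$, is outside the known domain and keeps all values at most $s'+c_0$.

The vector and its image affect at most $4l$ tests, and raise each value by at most $2$. Suppose that a test has value at least $s'+c_0-1$. Then each of its two spaces meets the orthogonal complement of the other in dimension at least $c_0-1$. If no new vector is orthogonal to the intersection on the opposite side, then the rank grows by the number of new vectors, and the value does not change. The probability of failure is therefore at most $8lq^{1-c_0}+q^{-c_0}<1/2$.
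\end{proof}

The main step is the following lemma, which we prove in the next subsection.

\begin{lemmma}\label{moveLem}
There is $c_1=c_1(l,q)$ with the following property. Put $B:=c_0+2kl+lc_1$. Fix a plain equation, and let $\ell_u$ be the number of its positions in $\IZ/l$ at the vertex $u$. Let $K$ be a state of level $s\leq n-C$ and tolerance $B$. There is a randomized procedure that enlarges $K$ by a bounded number of steps and ends in success or failure, such that:
\begin{enumerate}
\item[(a)] For every $x$ that extends $K$ and satisfies the equation, it succeeds with probability at least $1/C$.
\item[(b)] For a uniformly random $x$ extending $K$, it succeeds with probability at most $Cq^{2\kappa k(s-n)}$.
\item[(c)] On success, the value of each test at $u$ has grown by at most $2k\ell_u+c_1$, and not at all if $\ell_u=0$.
\end{enumerate}
\end{lemmma}

\begin{proof}[Proof of Theorem \ref{casesTheo}(3) using Lemma \ref{moveLem}]
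Let $P(s)$ be the largest conditional probability, given a balanced state of level $s$, that all plain equations hold. Starting from such a state with $s\leq n-C$, apply Lemma \ref{moveLem} to each plain equation in turn, stopping at any failure.

By Lemma \ref{walkLem}(2), the sum of the numbers $\ell_u$ over all equations is at most $l$. So the tolerance stays at most $B$ throughout. Now apply Lemma \ref{repairLem} with $s'=s+B$, and require a balanced result.

For a solution $x$, the whole round succeeds with probability at least $C^{-N}$. For a uniformly random extension of the state, it succeeds with probability at most $C^Nq^{2\kappa kN_1(s-n)}$. After a success, $x$ is uniform among the extensions of a balanced state of level $s+B$. Computing in two ways the probability that $x$ is a solution and the round succeeds, we obtain
\[
P(s)\leq C^Nq^{2\kappa kN_1(s-n)}P(s+B).
\]
Iterating from the empty state until $s>n-C$ gives $P(0)\leq C^{nN}q^{-\kappa kN_1n^2/B}$. Since $k/B\to1/(2l)$ as $k\to\infty$, the assertion follows from (\ref{plainEq}) by taking first $k$ and then $n$ large.
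\end{proof}

\subsection{Proof of Lemma \ref{moveLem}}

We consider only tests at vertices with $\ell_u>0$, including those that come from other equations. There are at most $2l^2$ of them, and no other test will be affected.

The runs with $z_0\in W_\nu$ form \emph{track} $\nu$. On a given track, the component at each position is fixed and has period $l$. An \emph{arc} is a set of at most $l$ consecutive positions. Its steps are those between its first and last positions.

An \emph{$h$-combination} on a track is a formal $F$-linear combination $f$ of the positions in $\IZ/l$ that carry a vector at the end $h$ in one given component. Given an arc containing its support, we evaluate $f$ on the run from a seed $z$ at the first position of the arc. This defines an additive map $z\mapsto fz$. When the equation holds, runs are periodic, and we can parametrize them by $z_0$ instead.

Consider a test with value $\mu(\tau K_h^{\eta^*},K_{h'}^\eta)$. Choose subspaces $U\leq K_h^{\eta^*}$ and $U'\leq K_{h'}^\eta$ of maximal dimension that are perfectly paired by $\langle\tau\cdot,\cdot\rangle$. They have codimension at most $B$ in these spaces, and $\dim U\geq s-B$. Put
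\[
\beta(z,z'):=\langle\tau\Pi z,z'\rangle\qquad(z\in W_{\eta^*},\ z'\in W_\eta),
\]
where $\Pi$ is the projection along $U$ onto $\{z\mid\langle\tau z,U'\rangle=0\}$. The left and right kernels of $\beta$ are $U$ and $U'$. By the Schur complement formula, adjoining subspaces $T$ and $T'$ to the two spaces of the test raises its value by at most
\begin{equation}\label{schurEq}
\dim\frac{T+K_h}{K_h}+\dim\frac{T'+K_{h'}}{K_{h'}}-\rk\beta(T,T').
\end{equation}
The forms $\beta$ are defined from the initial state $K$ and are kept fixed.

A \emph{certificate} consists of a test, a nonzero $h$-combination $f$ in $W_{\eta^*}$, a nonzero $h'$-combination $f'$ in $W_\eta$, and arcs containing their supports. It \emph{holds} for a seed $z$ if $\beta(fz,f'z')=0$ for all $z'$. The roles of the two sides may also be interchanged.

A certificate can be checked by performing each step of the two arcs once. First compute $fz$ along the first arc. This gives the vector $y\in W_{\eta^*}$ with $\beta(fz,\cdot)=\langle y,\cdot\rangle$. The certificate holds exactly if the adjoint of $f'$ annihilates $y$. By Horner's rule, we can evaluate that adjoint by going backwards through the second arc, applying each $y_j^{-1}$ once. These \emph{backward steps} take place in the components dual to those of the track of $f'$.

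\begin{lemmma}\label{certLem}
In any state obtained from $K$ by a bounded number of steps, a given certificate holds for a uniformly random extension and a uniformly random seed with probability at most $Cq^{s-n}$.
\end{lemmma}

\begin{proof}
Let the image of $f$ modulo $K_h$ have dimension $n-s-t$, where $t\geq0$ depends on $x$. Perform a run from a random seed, starting one position before the arc of $f$ and ending one position after it. If the value of $f$ lies in $K_h$, then some step is not fresh. By (\ref{closeEq}) and the randomness of the seed, this has probability at most $Cq^{s-n}$.

Doing this for two independent seeds in succession gives $\IE q^{-2(n-s-t)}\leq Cq^{2(s-n)}$. Thus $\IE q^{2t}\leq C$, and the same holds for the number $t'$ attached to $f'$.

The form $\beta$ is a perfect pairing between two spaces of dimension at most $n-s+B$. Hence $(z,z')\mapsto\beta(fz,f'z')$ has rank at least $n-s-t-t'-B$. The probability in the lemma is thus at most $q^{B+s-n}\,\IE q^{t+t'}$. Now apply the Cauchy--Schwarz inequality.
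\end{proof}

\begin{proof}[Proof of Lemma \ref{moveLem}]
A \emph{plan} is a list of at most $2\kappa k$ entries. Each entry gives a track, a starting position $i\in\IZ/l$, and possibly a certificate whose first arc starts at that position on that track. The number of plans is bounded.

The procedure picks a plan at random and treats its entries in turn. For each entry, it draws a uniformly random seed $z$, checks the certificate if there is one, and then performs the $l$ steps of the run from $z$. A fresh step $j$ of this run is \emph{closing} if
\[
z_j\in K_{h_{j+1}^-}+Fz+F\tau_i^{-1}z
\]
in the current state. The \emph{score} is the number of certificates that hold plus the number of closing steps. The procedure succeeds if the score is at least $2\kappa k$ and the bounds in (c) are met.

There are boundedly many opportunities to score. By (\ref{closeEq}) and Lemma \ref{certLem}, each has conditional probability at most $Cq^{s-n}$. This proves (b). To prove (a), fix a solution $x$. It suffices to find one plan that succeeds with probability at least $1/C$. Let $L$ be a sufficiently large constant, depending on $l$, $q$ and $k$.

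\medskip\noindent\emph{Step 1: Removing maps of small rank.} Consider all the additive maps
\[
z\mapsto fz+K_h,\qquad z\mapsto\beta(fz,f'\,\cdot\,),\qquad z'\mapsto\beta(f\,\cdot\,,f'z'),
\]
where $K$ is the initial state and seeds are taken at position $0$. There are boundedly many, each defined on some $W_\nu$. We can find additive subgroups $D_\nu\leq W_\nu$ of bounded index such that each map either vanishes on its $D_\nu$ or takes at least $L\prod_\nu[W_\nu:D_\nu]$ values there. To do so, start with $D_\nu=W_\nu$, and whenever a map violates this condition, intersect with its kernel. Each map is used at most once.

Call an $h$-combination $f$ on track $\nu$ \emph{null} if $fD_\nu\subseteq K_h$. Our choice has the following consequences.
\begin{itemize}
\item If $\beta(fz,f'z')$ vanishes on $D_\nu\times D_{\nu'}$, then it vanishes on $D_\nu\times W_{\nu'}$ and on $W_\nu\times D_{\nu'}$. Otherwise, it has rank at least $\log_qL$ on $D_\nu\times D_{\nu'}$.
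\item If $f$ or $f'$ is null, then this form vanishes, because the corresponding map takes at most $q^B<L$ values.
\item A single position is never null, since $n-s$ is large.
\end{itemize}
With probability at least $1/C$, the runs of all seeds have $z_0\in D_\nu$. We condition on this event.

\medskip\noindent\emph{Step 2: The effect of the runs on a test.} For a given test, let $\mathcal U_\nu$ and $\mathcal U'_\nu$ be the groups of combinations on track $\nu$ for its two sides. Put $m:=\sum_\nu\dim\mathcal U_\nu$ and $m':=\sum_\nu\dim\mathcal U'_\nu$. Both are at most $l$.

A \emph{block} is a family of additive subgroups $\cF_\nu\leq\mathcal U_\nu$ and $\cF'_\nu\leq\mathcal U'_\nu$ such that $\beta(fD_\nu,f'D_{\nu'})=0$ whenever $f\in\cF_\nu$ and $f'\in\cF'_{\nu'}$. Fix a block whose total dimension $\hat M$ is maximal. It contains all null combinations. Let $d_\nu$ and $d'_\nu$ be the dimensions of its subgroups modulo the null combinations, and put $M:=\sum_\nu(d_\nu+d'_\nu)$.

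Take $k'\in\{k,2k\}$ independent seeds $z_a$ on each track. We claim that, for a suitable $c_1=c_1(l,q)$, with probability at least $3/4$,
\begin{equation}\label{growthEq}
\text{their runs raise the value of every test by at most }k'M+c_1,
\end{equation}
where $M$ is the number attached to that test. By (\ref{schurEq}), it suffices to show that the form
\[
\Theta\big((f_a),(f'_a)\big):=\beta\Big(\sum_af_az_a,\sum_af'_az_a\Big)
\]
has rank at least $k'(m+m'-\hat M)-c_1$.

We estimate the expected size of its left kernel. Fix $(f_a)$, and let $\mathcal G_\nu$ be the additive group generated by the $f_a$ on track $\nu$. Choose a set $A$ of at most $c:=l\log_2q$ indices that already generates these groups. Let $\mathcal G'_\nu$ be the largest subgroups that complete them to a block. Let $\psi$ be a nontrivial character of $\IF_p$. The probability that $(f_a)$ is in the left kernel is at most the average of $\psi(\Theta)$ over the seeds and over all $(f'_a)$ that vanish on $A$.

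Suppose that some $f'_{a'}$ lies outside its $\mathcal G'_\nu$. Then there is $a\in A$ for which $\beta(f_a\cdot,f'_{a'}\cdot)$ has rank at least $\log_qL$ on the seed groups. As a function of $z_a$, the expression $\Theta$ is affine. Its linear part vanishes with probability at most $1/L$ over the choice of $z_{a'}$. So the average over the seeds has absolute value at most $1/L$. Consequently, the probability under consideration is at most
\[
q^{k'(\sum_\nu\dim\mathcal G'_\nu-m')+cl}+1/L.
\]
At most $q^{k'\sum_\nu\dim\mathcal G_\nu}$ tuples $(f_a)$ generate given groups $\mathcal G_\nu$, and the number of choices for these groups depends only on $l$ and $q$. Also, $\hat M\geq m'$, and we may assume $L\geq q^{2kl}$. The expected size of the left kernel is therefore at most $q^{k'(\hat M-m')}$ times a constant depending only on $l$ and $q$. Markov's inequality and a union bound over the tests prove (\ref{growthEq}).

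\medskip\noindent\emph{Step 3: Closing steps.} On track $\nu$, each step defines an additive map on $D_\nu$. It sends a seed to the point of the graph of the label that this step uses, taken modulo the part known in $K$. Regard these $l$ maps as taking values in the direct sum over all arrows. Their linear dependencies are given by the null combinations. Let $b=b_\nu\geq1$ be the dimension of their span.

Call a seed \emph{generic} if no non-null $h$-combination of its run lies in the space $K_h$ as enlarged by the earlier entries of the plan. That enlargement has dimension at most $12kl$. So for $L$ large, all seeds are generic with probability at least $3/4$. Modulo the state at the start of its entry, the steps of a generic seed have exactly the dependencies of the maps above. In particular, the run has a fresh step if it is preceded by a certificate with fewer than $b$ steps, or by no certificate.

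The last fresh step of a run is always closing. Indeed, either the next step is not fresh, or the run has returned to its seed.

Call the track \emph{periodic} if any $b$ consecutive steps are independent and $h_{i+b}^-=h_i^-$ for all $i$. On a track that is not periodic, there is a starting position from which a generic seed without certificate has two closing steps. There are two cases.
\begin{itemize}
\item The steps $i+1,\ldots,i+b$ are dependent for some $i$. Start at position $i$. The first step is fresh, one of the first $b$ steps is not, and a later step is fresh again. This gives two closing steps.
\item Any $b$ consecutive steps are independent, but $h_{i+b}^-\neq h_i^-$ for some $i$. Then $b<l$. The dependency among the steps $i,\ldots,i+b$ involves both extreme steps. So these use the same arrow in opposite directions, which means that $h_{i+b}^-=h_i^+$ and $b\geq2$. Start at position $i$. The dependency expresses the input of step $i+b$ in terms of the known space and the output $\tau_i^{-1}z$ of step $i$. Hence step $i+b-1$ is closing. Step $i+b$ is fresh, so there is a second closing step.
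\end{itemize}

On a periodic track, we have the following property:
\begin{equation}\label{spanEq}
\begin{gathered}
\text{modulo null combinations, every $h$-combination}\\
\text{can be supported on any given $b$ consecutive positions.}
\end{gathered}
\end{equation}
Indeed, the vectors at the end $h$ in the positions $i,\ldots,i+b-1$ are exactly those of the steps $i+1,\ldots,i+b$ if $h_i^+\neq h$, and exactly those of the steps $i,\ldots,i+b-1$ if $h_i^+=h$. Both sets of steps span.

\medskip\noindent\emph{Step 4: The plan when degeneracy is low.} Let $\omega$ be the maximum of $M/\ell_u$ over all tests, where $u$ is the vertex of the test. If $\omega\leq1$, use $2k$ seeds on each track and no certificates. Every generic seed scores at least $1$, and (\ref{growthEq}) gives (c). So the plan succeeds with conditional probability at least $1/2$.

\medskip\noindent\emph{Step 5: The plan when $\omega>1$.} Take a test that attains $\omega$, at a vertex $u_0$, and use the block fixed for it in Step 2. Let $E_\nu$ be the set of positions at $u_0$ where track $\nu$ lies in $W_{\eta^*}$. These sets partition the $\ell_{u_0}$ positions at $u_0$. Both $\cF_\nu$ and $\cF'_{\nu^*}$ are supported on $E_\nu$, where $\nu^*$ is the other track if $\kappa=2$, and $\nu^*=\nu$ if $\kappa=1$. We can therefore choose $\nu$ such that $E:=E_\nu$ is nonempty and
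\[
d_\nu+d'_{\nu^*}\geq\omega|E|>|E|.
\]
Both summands are at most $|E|$, so both are positive. Put
\[
j:=|E|-\lceil d_\nu\rceil,\qquad j':=|E|-\lceil d'_{\nu^*}\rceil.
\]
Then $j'<d_\nu$, $j<d'_{\nu^*}$ and $j+j'\leq(2-\omega)|E|$.

Suppose that track $\nu$ is periodic. A \emph{window} is an arc from an element of $E$ to the $j'$-th next element of $E$. There are $|E|$ windows, and each step lies in exactly $j'$ of them. A window omits $\lceil d'_{\nu^*}\rceil-1$ elements of $E$, so it supports a nonzero $f'\in\cF'_{\nu^*}$.

Consider the $b_\nu$ consecutive positions that end where the window ends. By (\ref{spanEq}), the elements of $\cF_\nu$ supported there form a group of dimension at least $d_\nu>j'$. So some nonzero $f$ among them vanishes at the last $j'$ elements of $E$ in the window. The support of $f$ then lies at or before the first position of the window, which must be one of our $b_\nu$ positions.

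Thus $f$ and $f'$ form a certificate with $b_\nu-1$ steps in total, whose second arc is the window. By Step 1, it holds for all our seeds on track $\nu$. By Step 3, a generic seed with this certificate also has a closing step, so it scores at least $2$.

Use $k$ seeds on track $\nu$. If the track is periodic, give them these certificates, using each window equally often. This is possible because $|E|$ divides $k$. If it is not periodic, use no certificates and the starting position from Step 3. If $\kappa=2$, do the same on track $\nu^*$, with the two sides of the test, and the numbers $j$ and $j'$, interchanged. If $\kappa=1$, we may assume by the same symmetry that $j'\leq j$. In all cases the score is at least $2\kappa k$.

It remains to check (c) for an arbitrary test, at a vertex $u$. The first arcs of the certificates are parts of the runs. By (\ref{growthEq}), the runs raise the value by at most $k\omega\ell_u+c_1$.

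The backward steps for track $\nu$ use each step of the walk at most $kj'/|E|$ times, always in the same components. Using every step once adds at most $2\ell_u$ vectors to the two spaces of the test. If $\kappa=2$, it adds at most $\ell_u$. This is because the two vectors at a position lie in the same component and at different ends, whereas the test has just one space in each component. So all backward steps together raise the value by at most
\[
2\ell_u\frac{kj'}{|E|}\quad\text{if }\kappa=1,\qquad\qquad\ell_u\frac{k(j+j')}{|E|}\quad\text{if }\kappa=2.
\]
Each is at most $k(2-\omega)\ell_u$. The total growth is at most $2k\ell_u+c_1$, so the plan succeeds with conditional probability at least $1/2$. This proves (a).
\end{proof}

\section{Proof of Theorem \ref{mainTheo} and its sharpness}\label{sec4}

\begin{proof}[Proof of Theorem \ref{cosetTheo}]
If $l=1$, then $\pi_w^*(S^N)=|S^N|^{-1}$. Let $l\geq2$. By the classification of finite simple groups, a sufficiently large $S$ is alternating of large degree, of Lie type with $q\geq q_0(l,\eps)$, or classical of large rank with one of the finitely many field parameters below $q_0$. Apply the three parts of Theorem \ref{casesTheo}, using $|\Alt_n|\leq n^n$ and $\theta(S)\leq1$.
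\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTheo}]
A cyclically reduced conjugate of $w$ has length between $1$ and $l$. Lemma \ref{chiefLem} and Theorem \ref{cosetTheo} show that for every $\eps'>0$ and a suitable $N_0$,
\[
\rho\leq\pi_w(G)\leq\prod_{i=1}^r|S_i|^{-\theta(S_i)/l+\eps'}.
\]
Since $\theta(S_i)\geq2/3$, we can choose $\eps'$ so that $\theta(S_i)/l-\eps'\geq\theta(S_i)/((1+\eps)l)$ for all $i$.
\end{proof}

\begin{proposition}\label{sharpProp}
Let $w=X_1^l$. In each of the following cases there is a sequence of finite groups $G$, whose nonabelian composition factors are $N$ copies of a simple group $S$ with $|S|\to\infty$, such that $\pi_w(G)\geq|S^N|^{-\theta(S)/l-o(1)}$.
\begin{enumerate}
\item $l$ is arbitrary, $N=1$, and $S=\Alt_n$, or $S=\mathrm{PSL}_n(q)$ with $q$ fixed.
\item $l$ is even, $N=1$, and $S=\mathrm{PSL}_2(q)$.
\item $l$ is even, $N=l/2$, and $S$ has any prescribed root system $\Phi$.
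\end{enumerate}
\end{proposition}

\begin{proof}
If $x\in G$ and $x^l=1$, then $\pi_w(G)\geq1/|C_G(x)|$.

For (1), let $l\mid n$, and let $x$ be a product of $n/l$ disjoint $l$-cycles. Its centralizer in $\Sym_n$ has order $l^{n/l}(n/l)!=(n!)^{1/l+o(1)}$. Its permutation matrix has a centralizer of order at most $q^{n^2/l}$ in $\mathrm{PGL}_n(q)$.

For (2), write $l=2j$, and let $S=\mathrm{SL}_2(q_1^j)$ with $q_1$ a power of $2$. Let $G=S\rtimes\langle\phi\rangle$, where $\phi$ is the field automorphism of order $j$. Take $x=u\phi$, where $u$ is upper unitriangular and its off-diagonal entry has nonzero trace to $\IF_{q_1}$. Then $x^j$ is a unitriangular involution. So $C_S(x)$ consists of the unitriangular matrices over $\IF_{q_1}$. Thus $|C_G(x)|\leq jq_1=|S|^{2/(3l)+o(1)}$.

For (3), let $S$ be untwisted with $q$ odd, and let $t$ be the Chevalley involution. It acts as $-1$ on the Lie algebra of a maximal torus and interchanges opposite root spaces. Its centralizer in the algebraic group therefore has dimension $|\Phi|/2$. Put $H:=\langle S,t\rangle\leq\Aut(S)$ and $G:=H\wr\langle c\rangle$, where $c$ is an $N$-cycle. The element $x=(t,1,\ldots,1)c$ satisfies $x^l=1$, and
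\[
|C_G(x)|\leq N|C_H(t)|=O(q^{|\Phi|/2})=|S^N|^{\theta(S)/l+o(1)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec5}

Theorem \ref{casesTheo}(1) has a consequence for subgroup growth. Suppose that a group on $d$ generators satisfies a nontrivial relation of length $l$. Then it has at most $(n!)^{d-1/l+o(1)}$ homomorphisms to $\Sym_n$. Since each subgroup of index $n$ gives $(n-1)!$ transitive actions, there are at most $(n!)^{d-1-1/l+o(1)}$ such subgroups. The bound in \cite{LiS19} has $1/(2l)$ in place of $1/l$ and requires a positive relation.

Three points remain open. First, we have not estimated the threshold $N_0(l,\eps)$, whereas the thresholds in \cite{Bor17} are explicit and the bound in \cite[Theorem 4]{LiS19} holds once the dimension exceeds a constant multiple of $l$. It would be interesting to know whether the optimal exponent holds in that whole range.

Second, for a fixed root system we have shown sharpness only for even $l$. A better constant may hold for cyclically reduced words of odd length.

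Finally, Bors \cite[Theorem 1.2.2]{Bor17} also treats automorphic word maps, in which every letter is twisted by an arbitrary automorphism. Lemma \ref{coverLem} allows such twists for cyclically reduced words. Our arguments for alternating groups and small fields are given only for coset word maps, which is all that Theorem \ref{mainTheo} requires.

\end{document}
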